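# Dominant colored triangulations are universal: a bijection, a tensor model with no large N limit, and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom, Lionni and Rivasseau encoded the gluings of a bubble as stuffed Walsh maps, in order to find the gluings with the most faces. We prove a bijection for these dominant gluings in which the map side is an arbitrary model of stranded graphs and the dimension D ≥ 3 is prescribed. As a consequence, in every dimension D ≥ 3 there is a bubble whose optimal number of faces per bubble is an integer plus e. Its tensor model has no non-trivial large N limit for any scaling. We also show that it is undecidable whether trees are dominant.

## 1. Introduction

### Setting

Fix D ≥ 3. A *bubble* B is a connected bipartite D-regular graph, properly edge-colored by 1,…,D. A *gluing* G of size b consists of b labeled copies of B and a perfect matching, by *0-edges*, between their white and black vertices. Gluings are dual to D-dimensional colored triangulations.

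A *face* is a cycle alternating between color 0 and one other color. Let F(G) be the number of faces and k(G) the number of components. Let F_B(b) be the maximum of F over connected gluings of size b. The connected gluings attaining it are *dominant*.

A *flip* exchanges the black ends of two 0-edges. A flip of edges in different components is a *join*. It merges the two components and loses D faces. A connected gluing is *irreducible* if it is not the result of a join. Joins show that F_B(b) − D is superadditive, so

$$r(B):=\lim_{b\to\infty}\frac{F_B(b)}{b}=\sup_b\frac{F_B(b)-D}{b}.$$

The projected trees of [1] are joins of gluings of size one. We say that *trees are dominant* if F_B(b) − D = b(F_B(1) − D) for all b.

In the tensor model with interaction B, a connected gluing of size b has order N^{F(G)−αb}, where the real number α is set by the scaling of the coupling constant. Following [2], the model has a *1/N expansion* if these exponents are bounded above. Its large N limit is *non-trivial* if infinitely many gluings contribute to it.

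### Previous results

The main theorem of [1] is a face-preserving bijection between the gluings of B and stuffed Walsh maps. Lionni [3] extended it to all colored graphs. Its purpose is to determine the dominant gluings and r(B). The authors of [1] do this for several families, and ask whether trees are always dominant. Finding a scaling with a non-trivial large N limit for a given bubble is the central problem of [2, 3].

The strongest general positive result is Bonzom's [4]: for D = 3, trees are dominant when the bubble represents a sphere.

On the negative side, Gurau, Joos and Sudakov [5] showed that gluing two copies of a random graph to each other can beat gluing each to itself, so that large N factorization fails. See [6, 7] for explicit examples and sufficient conditions for factorization. The mere failure of tree-like behavior is therefore known. Computing F_B(1) is a form of the NP-hard cycle median problem [8].

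To my knowledge, it was not known whether r(B) is always rational, whether every bubble admits a non-trivial large N limit, or whether r(B) can be computed. We answer all three questions negatively.

### New results

A *wiring* S is a finite set of *ports* with the following data.

- Each port has a type and a sign, and each type has equally many ports of each sign.
- A port of type t carries *terminals* numbered 1,…,m_t.
- The *wires* form an arbitrary perfect matching of all the terminals.

We call S *connected* if the wires connect its ports.

An *assembly* X of size b takes b labeled copies of S and matches, for each type, the positive ports bijectively with the negative ones. Equally numbered terminals of matched ports are joined, so the wires close up into loops. Let L(X) be the number of loops and k(X) the number of components. Call X *optimal* if it maximizes 2L − Dk among assemblies of its size.

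The stuffed Walsh maps of [1], in any dimension, are the assemblies of special wirings. These have one type, and every wire joins equally numbered terminals on ports of opposite signs. Our main theorem has no such restrictions.

**Theorem 1.** From any connected wiring S one can compute a bubble B with D colors, an integer C, and a size-preserving injection X ↦ G(X) from assemblies of S to gluings of B, such that:

1. k(G(X)) = k(X) and F(G(X)) = Cb + 2L(X).
2. The injection restricts to a **bijection between connected optimal assemblies and irreducible dominant gluings**.
3. The dominant gluings are exactly the connected gluings obtained by joins from some G(X) with X optimal.

A *structure* X on [b] = {1,…,b} is a tuple of permutations (at least one) and subsets of [b]. Let k(X) be its number of orbits. A *local rule* f assigns to each point x an integer f(x), given by a fixed function of finitely many tests "u(x) ∈ Z" and "u(x) = x". Here u is a word in the permutations and their inverses, and Z is one of the subsets. Put f(X) = Σ_x f(x).

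**Theorem 2.** From any local rule f one can compute a bubble B and an integer C such that, for all b ≥ 1,

$$F_B(b)=Cb+D+\max_{X\text{ on }[b]}\bigl(4f(X)-Dk(X)\bigr).$$

**Theorem 3.** For every D ≥ 3 there is a bubble with r(B) − e ∈ ℤ, where e is Euler's number. For every scaling of its tensor model, either there is no 1/N expansion, or every order of the expansion contains only finitely many gluings.

**Theorem 4.** For each fixed D ≥ 3, there is no algorithm which, given a bubble B, does any one of the following:

- (a) decides whether trees are dominant;
- (b) decides whether F_B(b) ≤ bF_B(1) for all b;
- (c) computes r(B) to within additive error 1.

By Wick's theorem, the property in (b) says that the invariant B(T) of a complex Gaussian tensor satisfies 𝔼[B(T)^b] = O((𝔼B(T))^b) as N → ∞, for every b. Only part (c) uses the deep results of [11].

Our bubbles are very large, and we do not claim that they represent spheres. For D = 3, the bubble of Theorem 3 cannot represent a sphere, by [4].

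To prove Theorem 1 we replace positive ports by large rigid graphs, called keys, and negative ports by their mirror images. The main work is to show that an irreducible dominant gluing matches every key *exactly* with a mirror image.

## 2. Flips

The facts in this section are standard; compare [1, Lemma 1] and [4]. Put

$$\Phi(G)=F(G)-Dk(G).$$

For each color, a flip gains one face if the two 0-edges lie on the same face of that color, and loses one otherwise. No 0-edge is a bridge, since it lies on a face. So a join lowers k by one and preserves Φ. If a flip increases k, its two new edges lie in different components, so it is the inverse of a join.

It follows that the maximum of Φ over all gluings of size b is F_B(b) − D. Since Φ is additive, every component of a maximizer is dominant.

The number of 0-edges leaving a set of bubbles is even, because the set has equally many white and black vertices. If exactly two leave, flipping them disconnects the gluing. Hence a connected gluing is irreducible if and only if every nonempty proper set of bubbles is left by at least four 0-edges.

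## 3. Keys

**Lemma 5.** There are rationals γ, h ∈ (0, 1/2), depending only on D, with the following property. For every T and η > 0 and all large n, there are bubbles K_1,…,K_T on a common set V of n white and n black vertices such that:

- **(K1)** Each K_t has girth greater than 100. Every set U with |U| ≤ γn spans at most 1.05|U| edges.
- **(K2)** Each K_t has at most √n cycles of colors 2, 3.
- **(K3)** In each K_t, every set U with |U| ≤ n is left by at least h|U| edges.
- **(K4)** Adding any j disjoint 0-edges to K_t closes at most j + ηn faces.
- **(K5)** Suppose a bijection φ: V → V maps all but at most γn/100 edges of K_s to edges of K_t of the same color. Then s = t, and φ moves at most γn/2 vertices.

*Proof.* Take all color classes to be independent uniform perfect matchings. Each K_t is then a random lift of a dipole. Its numbers of cycles of lengths 2,…,100 converge jointly to independent Poisson variables with finite means [9]. So the girth condition holds with probability bounded away from zero. We show that each other condition holds with probability tending to one. Connectedness follows from (K3).

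*(K1).* Choose a set U of size u, and then ⌈1.05u⌉ pairs (white vertex of U, color). Each corresponding edge ends in U with conditional probability at most 2u/n. The failure probability is therefore at most

$$\sum_{1\le u\le\gamma n}\Bigl(\frac{2en}{u}\Bigr)^u2^{Du}\Bigl(\frac{2u}{n}\Bigr)^{1.05u}=\sum_{1\le u\le \gamma n}\bigl(c_D(u/n)^{0.05}\bigr)^u .$$

Choose γ with c_Dγ^{0.05} ≤ 1/2. The sum tends to zero by dominated convergence.

*(K2).* The expected number of these cycles is at most 1 + log n.

*(K3).* If |U| ≤ γn, then (K1) gives at least 0.9|U| leaving edges. For larger sets, condition on colors 2, 3 satisfying (K2), and let h ≤ γ/32. A set is determined by its leaving edges of these two colors and one bit per cycle. So the number of sets left by at most hn such edges is at most

$$2^{\sqrt n}\sum_{i\le hn}\binom{2n}{i}\le e^{c(h)n+o(n)},\qquad\text{where } c(h)\to0\text{ as }h\to0.$$

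In such a set the numbers of white and black vertices differ by at most hn. If γn < |U| ≤ n, it thus has at least γn/4 white vertices and at most 3n/4 black ones. The number of color-1 edges leaving U from its white vertices is hypergeometric with mean at least γn/16. By Chernoff's bound it is below hn with probability at most e^{−γn/128}. Choose h with c(h) < γ/128.

*(K4).* We adapt the argument of [5]. Fix j disjoint 0-edges, in at most 2^n n^j ways. The closed faces of one color correspond to the cycles of a uniform permutation of [n] that lie inside a given j-set. Insert the elements of that set last in the Chinese restaurant process. This shows that the number Y of such cycles is a sum of independent Bernoulli variables of means 1/l, for n − j < l ≤ n. Hence

$$\mathbb E\,n^Y\le\prod_{l=1}^n\frac{l+n-1}{l}\le4^n.$$

By Markov's inequality, the total failure probability is at most T(n+1)2^n4^{Dn}n^{−ηn}, which tends to zero.

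*(K5).* Put δ = γ/100. Fix s and t, and condition on colors 2, 3 satisfying (K2). Consider the bijections that preserve all but at most δn edges of these two colors. Each is determined by its exceptional edges and the image of one vertex in each remaining component. So there are at most 4^n(2n)^{2δn} of them.

Fix one such φ which violates the conclusion, and expose color 1 in R = ⌊γn/16⌋ rounds. In each round, choose a vertex v unexposed in K_s such that φ(v) is unexposed in K_t. If s = t, require also φ(v) ≠ v. Expose the edge vw of K_s, and then the edge of K_t at φ(v). Each round rules out at most eight later choices of v, so all R rounds can be carried out.

The edge vw is preserved only if s = t and w = φ(v), or if the second exposure hits φ(w). This has conditional probability at most 4/n. At least R − δn rounds must produce a preserved edge. The failure probability is thus at most

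$$T^2\,4^n(2n)^{2\delta n}\,2^R(4/n)^{R-\delta n},$$

which tends to zero because 3δ < γ/16. ∎

## 4. Proof of Theorem 1

### 4.1 Construction

Let m = max m_t, and put

$$\theta=\frac{\gamma}{200D},\qquad \eta=\frac{h\theta}{24D}.$$

Take one key K_t for each type, as in Lemma 5, with n so large that ηn ≥ 3m + D.

By (K2), K_t has a spanning tree with at most √n edges of color 1. For large n we can therefore choose m_t edges of color 1 outside this tree, at pairwise distance greater than 100. Number them 1,…,m_t and delete them. The resulting graph K_t° is connected. Call the ends of the deleted edges *marked*. By the girth condition, any two marked vertices are at distance at least 100 in K_t°. All these conditions are decidable, so suitable graphs can be found by exhaustive search.

For each positive port of type t, take a copy of K_t°. For each negative port of type t, take a copy with black and white exchanged. Call these copies *blocks*. Each terminal now has a white and a black marked vertex. For each wire add two edges of color 1, called *links*, joining the white vertex of each of its two terminals to the black vertex of the other. Since S is connected, the result is a bubble B.

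Two blocks P, P′ of the same type and opposite signs are *mirrors*. For v ∈ P, write v′ for the vertex of P′ with the same name in V. The mirrors are *matched* in a gluing if every vv′ is a 0-edge. Define G(X) by matching blocks as X matches ports. This map is injective and preserves components.

In G(X), each edge of a block forms a face with its mirror edge. This gives Cb faces, where C = ½ Σ_ports (Dn − m_t). Every other face consists of links and 0-edges. Traverse such a face so that the links go from white to black. It then follows a loop of X once, in one of the two directions, and each directed loop arises from exactly one face. This proves part 1.

### 4.2 Almost matched blocks are matched

Given an ordering of a set U of vertices of K_t°, let κ(v) be the number of edges from v to later vertices of U, plus one if v is marked. Write x₊ = max(x, 0).

**Lemma 6.** If 0 < |U| ≤ γn, then U has an ordering with Σ_{v∈U} (κ(v) − 1)₊ < |U|/8.

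*Proof.* We may assume that U induces a connected graph, with u vertices, E edges and μ marked vertices. Take a spanning tree, rooted at a marked vertex if there is one, and put children before their parents. The sum then equals

$$(E-u+1)+(\mu-1)_+.$$

If this is nonzero, U contains a cycle or two marked vertices, so u > 100. The balls of radius 49 in U about the marked vertices are disjoint, and each has at least 50 vertices. So μ ≤ u/50. By (K1), the sum is at most 0.05u + 1 + 0.02u < u/8. ∎

**Lemma 7.** Let G be irreducible and dominant, and let P, P′ be mirrors. Let U be the set of v ∈ P for which vv′ is not a 0-edge. If |U| ≤ γn, then U is empty.

*Proof.* Suppose U is nonempty, and process it in the order of Lemma 6. At v, if vv′ is not yet a 0-edge, flip the 0-edges at v and v′ to create it. No edge ww′ is ever destroyed, and a flip creates at most two such edges. So the number ν of flips is at least |U|/2.

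At the flip for v, there are D − κ(v) edges vw of P such that ww′ is already a 0-edge. For each of them, the path v, w, w′, v′ lies in one face. So the flip increases F by at least

$$D-2\kappa(v)\ \ge\ 1-2(\kappa(v)-1)_+ .\tag{1}$$

The blocks P and P′ lie in one component throughout, because some edge ww′ is present from the start. So no flip is a join. Suppose d of the flips increase k. These preserve Φ, and the others change Φ by at least (1).

At the end, d components avoid P ∪ P′. By irreducibility, each of them was left by at least four 0-edges of G, all of which have been removed. Every removed edge has an end in P ∪ P′, so it is counted for at most one of these components. A flip removes two edges, so 4d ≤ 2ν.

Thus ν − d ≥ |U|/4, and Φ has increased by at least

$$(\nu-d)-2\sum_{v\in U}(\kappa(v)-1)_+>0.$$

This contradicts dominance. ∎

### 4.3 Every block is matched

**Lemma 8.** In an irreducible dominant gluing G, every block is matched with a mirror.

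*Proof.* Call the other blocks *bad*, and suppose there are q ≥ 1 of them. A 0-edge with one end in a bad block has both ends in bad blocks. For each type, there are equally many bad blocks of each sign.

*Step 1: the bad blocks carry many faces.* Rematch the bad blocks in mirror pairs, obtaining G′. Faces that avoid the bad blocks are unchanged, and at least q(Dn − m)/2 faces of G′ meet bad blocks. Since G is connected, every component of G′ contains a bad block, so k(G′) ≤ q. As Φ(G) ≥ Φ(G′), at least q(Dn − m)/2 − Dq faces of G meet bad blocks.

If such a face contains a link, it contains a link with an end in a bad block. There are at most 2mq of these links. Form H from the bad blocks and their 0-edges by discarding the links and restoring the deleted edges of each key. Then

$$F(H)\ge q(Dn/2-3m-D)\ge q(Dn/2-\eta n).$$

*Step 2: choice of a block.* A face of H either lies within one block, or is cut by the 0-edges between distinct blocks into a ≥ 2 *arcs*. In the first case give weight 1 to its block. In the second, give weight 1/a to the block of each arc. Some block P receives total weight at least Dn/2 − ηn.

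Let j be the number of 0-edges within P. Then P contains D(n − j) arcs. Suppose y of these lie in faces with at least three arcs. By (K4),

$$\frac{Dn}{2}-\eta n\ \le\ j+\eta n+\frac{D(n-j)}2-\frac y6 .$$

Hence j ≤ 4ηn and y ≤ 12ηn.

*Step 3: most of P is glued to one block.* Call an edge of the key P *regular* if it is an arc by itself and its face has exactly two arcs. At most 2Dj + y ≤ 12Dηn edges are not regular. Delete them. By (K3), the components with at most n vertices have total size at most 24Dηn/h = θn. So one component Q contains all but at most θn vertices of P.

The 0-edges at the two ends of a regular edge lead to the same block. Therefore the 0-edges map Q injectively into a single block P′ ≠ P. Extend this map to a bijection φ: P → P′.

*Step 4: rigidity.* A regular edge in Q is mapped by φ to an edge of the same color, unless the second arc of its face contains a 0-edge within P′. There are at most θn/2 such 0-edges, and each lies in D faces. At most Dθn edges of P have an end outside Q. So the number of edges not preserved by φ is at most

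$$12D\eta n+D\theta n+D\theta n/2\ \le\ 2D\theta n=\gamma n/100.$$

By (K5), P and P′ have the same type, and φ changes the names of at most γn/2 vertices. So all but at most γn/2 + θn ≤ γn vertices of P are joined by a 0-edge to their namesakes in P′. Since 0-edges join white to black, P and P′ have opposite signs. By Lemma 7 they are matched in G, so P is not bad. This is a contradiction. ∎

### 4.4 Conclusion

Undo joins in a dominant gluing until all components are irreducible. The result still maximizes Φ, so its components are dominant. By Lemma 8 it equals G(X) for some assembly X. For every assembly, part 1 gives Φ(G(X)) = Cb + 2L(X) − Dk(X). Therefore

$$F_B(b)=Cb+D+\max_X\bigl(2L(X)-Dk(X)\bigr),\tag{2}$$

and G(X) maximizes Φ exactly when X is optimal. This proves part 3.

If X is connected, then G(X) is irreducible, because the number of 0-edges leaving any set of bubbles is a multiple of 2n. Together with Lemma 8, this proves part 2. ∎

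## 5. Proof of Theorem 2

### 5.1 Words as wirings

Consider the set [b] × {1,2,3}. Call the sets [b] × {i} *lanes* and the sets {x} × {1,2,3} *fibers*. Take finitely many *variables* z, each with a nonempty set I_z of lanes. The variable z ranges over the permutations supported on those lanes. The *constants* are the elements of Sym(3), acting on the second coordinate.

Given a finite list of words in the variables, their inverses and the constants, let L be the total number of cycles of the words. Let k be the number of orbits of the group generated by the variables and all constants.

This data defines a wiring. For each variable z and each i ∈ I_z, take two ports (z,+,i) and (z,−,i) of type z. Their terminals are indexed by the occurrences of z^{±1} in the list. Draw each word as three strands passing cyclically through its letters, in the order in which the letters act.

- A constant permutes the strands.
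- An occurrence of z cuts each strand i ∈ I_z. The incoming end is attached to (z,+,i) and the outgoing end to (z,−,i).
- An occurrence of z⁻¹ does the same with the signs exchanged.

Assemblies are exactly the assignments of values to the variables: port (z,+,i) of copy x is matched with port (z,−,i′) of copy x′ when z(x,i) = (x′,i′). The loops are the cycles of the words. Closed strands that meet no port are discarded, which changes L by a fixed multiple of b.

To make the wiring connected, add the unreduced words uu⁻¹ for all u = z^{±1} c z̃^{±1}, where z, z̃ are variables and c is a constant. Each of these words always has 3b cycles, and together they supply a wire between any two ports. The components of an assembly are now the orbits counted by k.

So (2) holds for every list of words, with a suitable integer C.

### 5.2 Removing equality tests

Adding a constant to f only changes C, so assume 0 ≤ f ≤ M. For each test "u(x) = x", add to the structure a subset Y_u of *claims*, and two subsets encoding a coloring c_u with four colors. Define a new rule f′ as follows.

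- Suppose that, for every such u, either x ∈ Y_u or c_u(x) ≠ c_u(ux). Then compute f′(x) as f(x), with each test "u(x) = x" replaced by "x ∈ Y_u".
- Otherwise put f′(x) = 0.

The rule f′ uses only membership tests, say J of them. Call the expanded structure *honest* if each u fixes Y_u pointwise. In that case f′ ≤ f. Every structure has an honest expansion with f′ = f: let Y_u be the set of fixed points of u, and color the other cycles of u properly. So it suffices to treat f′ on honest structures.

### 5.3 The list of words

Let τ = (12) and ω = (123). For each permutation of the structure take a variable on lane 1. For each subset take a variable on lanes 1 and 2.

Call an assignment *fibered* if each subset variable preserves every fiber. Such a variable acts as τ over some subset of [b], and trivially elsewhere. So fibered assignments are the same as expanded structures, with the same k.

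For a word u in the permutations, let ū be the corresponding word in the lane-1 variables. The word û = ū · (12)ū(12) · (13)ū(13) acts as u on every lane.

**Words computing f′.** Consider a fibered assignment. If z encodes Z, then û⁻¹zû acts on the fiber of x as τ when u(x) ∈ Z, and trivially otherwise. So there are words y_1,…,y_J acting on that fiber as τ^{β_1},…,τ^{β_J}, where β ∈ {0,1}^J lists the outcomes of the tests at x.

We use a form of Barrington's trick [10]. For I ⊂ [J] put y_I = Π_{i∈I} y_i. Then y_I ω y_I⁻¹ acts on the fiber as ω^{χ_I(β)}, where χ_I(β) = (−1)^{Σ_{i∈I} β_i}. The characters χ_I span all functions {0,1}^J → 𝔽₃. So for each l = 1,…,M, some product of these words acts on the fiber as the identity if f′(x) ≥ l, and as ω otherwise.

Put these M words in the list. Together they have Mb + 2f′(X) cycles.

**Words enforcing honesty.** If z encodes Y_u, put the commutator zūz⁻¹ū⁻¹ in the list M₁ times, where M₁ > 4JM. Consider again a fibered assignment. If all claims in Y_u are true, then z and ū have disjoint supports and the commutator is trivial. Each false claim x makes the commutator move (x,2).

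So a false claims in total cost at least M₁a/2 cycles. Deleting them changes f′(X) by at most JMa and leaves k unchanged. Hence, if a > 0, deleting them strictly increases L.

**Words enforcing fiberedness.** Let Λ be the total length of the words listed so far. For each subset variable z, put each of the words z and zτ in the list M₂ times, where M₂ > 2Λ + D.

Consider an orbit of ⟨z,τ⟩ in lanes 1 and 2 that meets j fibers. It has 2j points, and τ has j cycles on it. Euler's inequality for hypermaps gives

$$\operatorname{cyc}(z)+\operatorname{cyc}(z\tau)\le j+2$$

on this orbit. The left side equals 3 when j = 1, and is at most 3j − j when j ≥ 2.

Reset every subset variable to the identity on its orbits with j ≥ 2. Let a be the sum of these numbers j over all subset variables. The words z and zτ gain at least M₂a cycles in total. Each letter changes at no more than 2a points, so the earlier words lose at most 2Λa cycles. Finally, k grows by at most a. Hence, if a > 0, the reset strictly increases 2L − Dk.

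**Conclusion.** Every maximizer of 2L − Dk is therefore fibered and honest. On such assignments, L = C′b + 2f′(X) for a fixed integer C′. Now (2) and §5.2 give Theorem 2. ∎

We can add to the structure a permutation that f does not use. Taking it to be a b-cycle makes k = 1 without changing f. So Theorem 2 also provides, for each local rule f, a bubble with

$$F_B(b)=Cb+4\max_{X\text{ on }[b]}f(X),\qquad r(B)=C+4\sup_X\frac{f(X)}{|X|}.\tag{3}$$

The second formula holds because max f(X) is superadditive in b.

## 6. Proof of Theorem 3

By (3), we need a local rule with sup f(X)/|X| = (e − 1)/4. We use a hierarchy in which each defect spoils only boundedly many cells. A similar principle is used for Robinson tilings in [12].

### The rule

The structure has five permutations s, a, p, q, ρ and one subset H, whose elements are called *heads*.

Let d(y) be the least i ≥ 1 with s^i y ∈ H, if there is one. The *segment* of a head x is {x, sx,…, s^{d(x)−1}x}, and d(x) is its *length*. Distinct segments are disjoint. A head x is *short* if sx ∈ H. A point y is *idle* if y ∉ H and sy = y. Idle points lie in no segment.

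A permutation π is *parallel at y* if one of the following holds:

- sy and sπy are both heads;
- neither is a head, and πsy = sπy.

Induction on d(y) gives:

(∗) If π is parallel at y, sy,…, s^{d(y)−1}y, then d(πy) = d(y).

A point y is a *defect* if it is not idle and violates one of these conditions:

- **(R1)** q is parallel at y. If y ∉ H, then p is parallel at y.
- **(R2)** If y is not a short head, then ay ∈ H.
- **(R3)** If sy ∉ H, then asy = qay. If moreover y ∈ H, then ay = psy.
- **(R4)** If y is a short head, then none of ρy, ρ²y, ρ³y is a short head.

Define the local rule f = 1_H − 4·1_{defect}.

### Upper bound

Call a head x *sound* if there is no defect in its segment, and none in the segment of any head ay with y in the segment of x. A defect lies in at most one segment, and a is injective. So each defect makes at most two heads unsound.

Let N_l be the number of heads of length l, and let E_l of them be unsound. By (R4), the sets {x, ρx, ρ²x, ρ³x} attached to the sound short heads have four elements each and are disjoint. Hence N_1 ≤ b/4 + E_1.

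Let x be a sound head of length l ≥ 2. By (R2), the l points ay, for y in its segment, are heads. By (R1), (R3) and (∗),

$$d(ax)=d(psx)=d(sx)=l-1.$$

In the same way, d(asy) = d(qay) = d(ay) for every point y of the segment except the last. So all l of these heads have length l − 1. Since a is injective, N_l ≤ N_{l−1}/l + E_l.

Iterating gives

$$N_l\le \frac{b}{4\,l!}+\sum_{i\le l}\frac{i!}{l!}E_i .$$

Since Σ_{l≥i} i!/l! ≤ 2, summing over l yields

$$|H|\le\frac{(e-1)b}{4}+2\sum_iE_i\le\frac{(e-1)b}4+4\,\#\{\text{defects}\}.$$

Thus f(X) ≤ (e − 1)b/4 for every structure on [b].

### Lower bound

Let m ≥ 2 and b = 4·m!. For 1 ≤ l ≤ m, give s exactly m!/l! cycles of length l that contain one head each. They occupy Σ_l l·m!/l! < e·m! < b points. Make all other points idle. Define the remaining permutations as follows.

- For each l ≥ 2, let a map the points of the segments of length l bijectively to the heads of length l − 1. Both sets have m!/(l−1)! elements.
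- For each head x of length l ≥ 2, let q permute the segments of ax, asx,…, as^{l−1}x cyclically, preserving positions within segments. Let q fix all other points.
- For each such x, put p(s^i x) = s^{i−1}ax for 1 ≤ i < l.
- Let ρ be a b-cycle with the m! short heads in every fourth position.

The partial maps a and p are injective; extend them to permutations. There are no defects, so f(X)/b = ¼ Σ_{l=1}^m 1/l!. Letting m → ∞ and using (3), we obtain r(B) = C + e − 1.

### The large N expansion

Consider the exponents F(G) − αb of connected gluings.

- If α < r(B), they are unbounded above.
- If α > r(B), they are at most D − (α − r(B))b, which tends to −∞. So each value occurs finitely often.
- If α = r(B), then α is irrational, so gluings of different sizes have different exponents. Again each value occurs finitely often. ∎

## 7. Proof of Theorem 4

### Encoding Post's problem

An instance of Post's correspondence problem is a finite list of pairs (u_i, v_i) of nonempty binary words. A solution is a nonempty sequence of indices with u_{i_1}⋯u_{i_l} = v_{i_1}⋯v_{i_l}. The existence of a solution is undecidable [13].

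Given an instance, use permutations s, p, subsets H, A, and a further subset that gives each point a binary letter. Heads and segments are as in §6. A point x *passes* if there is an index i such that, with

$$y=px,\qquad x^*=s^{|u_i|}x,\qquad y^*=s^{|v_i|}y,$$

the following hold:

1. The letters read along s from x begin with u_i, and those read from y begin with v_i.
2. No s^j x with 0 < j < |u_i| is a head, and no s^j y with 0 < j < |v_i| is a head.
3. We have x\* ∈ A and px\* = y\*. Moreover x\* ∈ H if and only if y\* ∈ H.
4. If x ∈ H, then px = x.

A *defect* is now a point of H ∪ A that does not pass. Define the local rule g = 1_H − 1_{defect}.

Suppose the segment of a head x₀ has no defect. Start from x = y = x₀ and iterate (x,y) ↦ (x\*,y\*). Until it reaches a head, x stays in the segment and passes. Neither coordinate skips a head, and both reach a head at the same step. So the two concatenations both spell the word of the segment, and the instance has a solution. Hence **if there is no solution, then g(X) ≤ 0 for every X**.

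Conversely, write the word of a solution along one cycle of s, with its first position as the only head. Let A consist of the first positions of the u-factors. Let p send these to the first positions of the corresponding v-factors, and extend p to a permutation. This structure X₀ has g(X₀) = 1.

### Part (a)

Add a permutation ρ and a subset Y. Put ψ(x) = 1 if x ∈ Y and ρx, ρ²x, ρ³x ∉ Y, and ψ(x) = 0 otherwise. As with (R4), ψ(X) ≤ b/4.

If the instance has a solution, let X₁ consist of four copies of X₀, permuted cyclically by ρ, with Y the first copy. Then X₁ has one orbit, g(X₁) = 4, and ψ(X₁) = |X₁|/4.

Call x *isolated* if s, p and ρ all fix it. Apply Theorem 2 to

$$f(x)=\begin{cases}D&\text{if }x\text{ is isolated},\\ Dg(x)+3D\psi(x)&\text{otherwise.}\end{cases}$$

The quantity 4f − Dk is additive over orbits, and equals 3D on an isolated point. So trees are dominant if and only if 4f(X) − Dk(X) ≤ 3D|X| for all X.

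If there is no solution, an orbit of size j ≥ 2 contributes at most 3Dj − D, so trees are dominant. If there is a solution, then

$$4f(X_1)-D=3D|X_1|+15D,$$

so trees are not dominant. This proves (a).

### Part (b)

Apply Theorem 2 to the rule that equals 0 at isolated points and g elsewhere. Then F_B(1) = C. If there is no solution, F_B(b) ≤ Cb for all b. If there is one, X₁ gives F_B(b) ≥ Cb + 16 for b = |X₁|. This proves (b).

### Part (c)

A *subgroup test* is a rational convex combination t(x) of Boolean functions of finitely many tests "u(x) = x". Its *sofic value* is the supremum of the average of t over finite structures. Bowen, Chapman, Lubotzky and Vidick proved that no algorithm, given a test and a rational ε > 0, computes the sofic value to within ε [11].

Let M > 1/ε be an integer that clears the denominators of t. Then Mt is a local rule. By (3), we can compute B and C such that (r(B) − C)/(4M) is the sofic value of t. An approximation of r(B) to within 1 would give the sofic value to within ε. This proves (c). ∎
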